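# Exchange proofs for the maximum length and size of simultaneous cores with distinct parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aydemir recently determined the largest size of an $(s,t)$-core with distinct parts for all coprime $s,t$, and the greatest length of a $D$-distinct $(s,t)$-core. We give shorter proofs of both formulas in full generality. For size, the average part of a run of abacus columns grows when the run is widened. This forces the runs of a maximizer apart, and one sweep around the abacus puts them in place. For length, a single exchange replaces the packing estimates. The two proofs are independent.

## 1. Introduction

A partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$, possibly empty, has size $\sum\lambda_i$ and length $\ell$. For an integer $D\ge1$, it is *$D$-distinct* when successive parts differ by at least $D$. It is an *$(s,t)$-core* when no hook length of its Young diagram is a multiple of $s$ or of $t$.

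For coprime $s,t$, these cores were counted by Anderson [1], and the largest was identified by Olsson and Stanton [6]. With distinct parts, the largest size was first found in special families: $(s,ms\pm1)$ by Xiong [9], and $(s,s+2)$ with $s$ odd by Yan, Qin, Jin, and Zhou [10]. Kravitz [5] showed that the $D$-distinct cores form a finite family precisely when $\gcd(s,t)\le D$. Their greatest hook length is due to Pesikoff, Przybocki, and Xia [8]. Burson, Sisneros-Thiry, and Straub [3] found their greatest length for $(s,ms+r)$ with $1\le r\le D$ and for $(s,ms-1)$.

Aydemir [2] settled length and size in general, and the theorems below are from that paper. The size proof there uses the length theorem, Xiong's theorem, and a separate argument for $d=2$ in the notation below. It then bounds run widths from below and compares whole families of run placements. We need none of these steps. They are replaced by an absorption lemma and a sweep that corrects one run at a time. We keep the formulas, the extremal partitions, and the Euclidean induction of [2]. Other borrowed steps are credited, and proved, where they occur.

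Write $T(n)=n(n+1)/2$ and $x_+=\max\{x,0\}$, and let $\mathbf 1_{\{\cdot\}}$ denote an indicator.

For the greatest length $\Lambda_D(s,t)$, let $2\le s<t$ and $\gcd(s,t)\le D<s$, and put $R=D+1$. Repeatedly subtract the smaller parameter from the larger until they differ by at most $D$. The final pair is $(g,g+a)$ with $1\le a\le D<g$. Retracing the steps gives
$$s=dg+ua,\qquad t=eg+va,\qquad dv-eu=\varepsilon\in\{1,-1\},\tag{1.1}$$
with $0\le u\le d$ and $1\le v\le e$. Here $u=0$ only if $s=g$. Put
$$g=qR+b\ \ (0\le b<R),\quad \chi=\mathbf 1_{\{u>0,\ a+b\ge R\}},\quad K=\frac{de+d+e-1}2,\quad C=\frac{uv+u+v-1}2 .$$

**Theorem 1.1** ([2, Theorem 1.2]). *We have*
$$\Lambda_D(s,t)=\begin{cases}qK+\mathbf 1_{\{\max(a,b)\ge2\}},&\chi=0,\\ qK+C+\mathbf 1_{\{b\ge2\}},&\chi=1.\end{cases}\tag{1.2}$$

For the largest size $M(s,t)$ with distinct parts, let $2\le s<t$ be coprime. The parameters are now defined by
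$$dt-es=\varepsilon\in\{1,-1\},\quad 1\le d\le s/2,\quad q=\Bigl\lfloor \frac s{2d}\Bigr\rfloor,\quad u=(s-(2q+1)d)_+,$$
with $\varepsilon=1$ if $s=2$. Let $h_j=\lceil je/d\rceil$, and let $K,J,Z$ be the sums of $h_j$, $jh_j$, $h_j^2$ over $1\le j\le d$. Put
$$W=2tJ-sZ+(s-\varepsilon)K,\qquad \mathcal D=K(K+2),\qquad F_k=\frac k2\,(W-\mathcal Dk).$$
If $u>0$, let $v=(ue+\varepsilon)/d$, $g_j=\lceil jv/u\rceil$, and $C=\sum_{j=1}^ug_j$. With $b_1=1$ and $b_{-1}=2q+2$, put
$$F_{\rm res}=F_q+\sum_{j=1}^u\Bigl((jt-b_\varepsilon)g_j-s\binom{g_j}2\Bigr)-qK(C+1)-\binom C2.$$

**Theorem 1.2** ([2, Theorem 1.3]). *With $k_*=\min\{q,\lfloor (W+\mathcal D)/(2\mathcal D)\rfloor\}$,*
$$M(s,t)=\begin{cases}F_{k_*},&d\le2,\\ F_q,&d\ge3,\ u=0,\\ \max\{F_q,F_{\rm res}\},&d\ge3,\ u>0.\end{cases}$$

The remaining cases are immediate, since $M$ is symmetric and a $1$-core is empty.

Sections 2 and 3 prove Theorem 1.1. Sections 4 and 5 prove Theorem 1.2, using only Section 2.1 from the earlier material.

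## 2. Beta-sets and the run bound

### 2.1. Beta-sets

The beta-set $B=\{\lambda_i+\ell-i\}$ identifies partitions with finite sets of positive integers. The length is $|B|$, and the size is
$$F(B)=\Sigma(B)-\binom{|B|}2,\qquad\text{where }\Sigma(B)=\sum_{n\in B}n.$$
Call a finite set of nonnegative integers *closed* if, along with $n$, it contains whichever of $n-s$ and $n-t$ are nonnegative. Call it *$R$-separated* if its elements differ pairwise by at least $R$. A partition is an $(s,t)$-core exactly when its beta-set is closed, and is $D$-distinct exactly when its beta-set is $R$-separated [5, Lemmas 2.1 and 2.2].

For coprime positive $m,n$, the residues $r_j=jn\bmod m$, $1\le j\le m$, are a permutation of $0,\dots,m-1$. Also $\sum_{k\ge0}(jn-km)_+=\bigl((jn)^2+mjn+r_j(m-r_j)\bigr)/(2m)$. Summing over $j$ gives
$$\sum_{j=1}^m\Bigl\lceil\frac{jn}m\Bigr\rceil=\frac{mn+m+n-1}2,\qquad \sum_{j=1}^m\sum_{k\ge0}(jn-km)_+=\frac{(m+1)(n+1)(2mn+m+n-1)}{12}.\tag{2.1}$$

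### 2.2. The run bound

We use the parameters (1.1) until the end of Section 3. They satisfy $dt-es=\varepsilon a$ and $vs-ut=\varepsilon g$. Let
$$P=\{xt+ys:0\le x<d,\ y\in\mathbb Z\}.$$
The following case of the three-distance theorem also appears in [2].

**Lemma 1.** *Starting from $xt+ys\in P$ and moving in the direction $\varepsilon$, the next point of $P$ is at distance $g$ if $x\ge u$, and at distance $g+a$ if $x<u$.*

*Proof.* These steps stay in $P$ and replace $x$ by $x-u\bmod d$. As $\gcd(u,d)=1$, any $d$ successive steps visit each $x$ once. They cover the distance $dg+ua=s$, so they skip no point. ∎

Let $U\subseteq\mathbb Z/s\mathbb Z$ be *cyclically $R$-separated*, meaning that its circular spacings are at least $R$. Its *runs* are its maximal strings $z,z+t,z+2t,\dots$. Since $dt\equiv\varepsilon a$, their lengths $\ell_i$ are at most $d$. Put $\mathcal E(U)=\sum_iT(\ell_i)$. The next bound is from [2], and the exchange below replaces Lemmas 3–5 of that paper.

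**Theorem 2.1.** *We have $\mathcal E(U)\le qT(d)+\chi T(u)$.*

*Proof.* Let $\ell(z)$ count the terms from $z$ to the end of its run, so that $\mathcal E(U)=\sum_z\ell(z)$. Translate a longest run to $0,t,\dots,(L-1)t$. We extend it to length $d$ without decreasing $\mathcal E$.

For $L\le j<d$, delete the points $z=jt+\varepsilon y$ of $U$ with $|y|\le D$, and then insert $jt$. By Lemma 1, the chosen run is untouched and the result is cyclically $R$-separated. If $z$ is deleted and $z-t\in U$, then $j>L$ and $z-t$ is deleted too. Thus deletion does not change $\ell$ at the surviving points.

For each $j$, at most one deleted point has $y>0$, and it has $\ell(z)\le L$. At most one has $y\le0$, and it has $\ell(z)\le d-j$. Indeed, otherwise its run would reach $\varepsilon(a+y)$, which is within distance $D$ of $0$ and hence equals $0$; but $0$ begins a run. The total loss is therefore at most
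$$\sum_{j=L}^{d-1}(L+d-j)=T(d)-T(L),$$
which the longer run repays.

We may now assume that $U$ contains $P$ modulo $s$. Lemma 1 then gives
$$|U|\le(d-u)\lfloor g/R\rfloor+u\lfloor(g+a)/R\rfloor=qd+\chi u.$$
Since every $\ell_i\le d$, convexity of $T$ finishes the proof. ∎

## 3. Maximum length

Let $\Phi(s,t)=\Phi(t,s)$ be the right side of (1.2).

### 3.1. The attaining partitions

**Lemma 2.** *Some $D$-distinct $(s,t)$-core has length $\Phi(s,t)$.*

*Proof.* If $\varepsilon=-1$, then $u,v>0$, and interchanging $(s,d,u)$ with $(t,e,v)$ leaves (1.2) unchanged. Neither Lemma 1 nor this proof uses $s<t$. So assume $\varepsilon=1$, which gives $u<d$.

For $z<dt$, let $I(z)$ consist of the positive numbers $z-xt-ys$ with $x,y\ge0$. It is closed if $z\notin P$. Since $t/s=e/d+a/(ds)$, counting for each $x$ and using (2.1) gives $|I(es)|=K$. If $u>0$, then $t/s=v/u-g/(us)$ likewise gives $|I(ut)|=C$. Moreover, $|I(z)|$ changes only when $z$ passes a point of $P$, and it rises by one on passing $es$ or $ut$.

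Take $\beta=-1$ if $\chi=0$ and $a\ge2$, take $\beta=2$ if $\chi=b=1$, and take $\beta=1$ otherwise. Let $B$ be the union of the sets
$$I(es-\beta-iR)\quad(0\le i<q),\qquad\text{and, if }\chi=1,\qquad I(vs-\beta-qR)=I(ut+b-\beta).$$
Each argument is less than $dt$ and at distance between $1$ and $g-1$ from $es$ or $ut$. So $B$ is closed.

The elements of $B$ have the form $-\beta-(\gamma+iR)$ with $\gamma=xt+ys\in P$, where either $i<q$, or $i=q$, $\chi=1$, and $x<u$. The only exception is the element $b-1$, present when $\chi=1$ and $b\ge2$. By Lemma 1, the numbers of that form are distinct and $R$-separated. If $\beta=1$, the positive ones are at least $R+b-1$, because the last negative point of $P$ is $-g=ut-vs$. Hence the exceptional element is also separated from them. For the same reason, we may adjoin $1$ when $\chi=0$, $a=1$, and $b\ge2$. In every case the resulting set has $\Phi(s,t)$ elements. ∎

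### 3.2. The Euclidean induction

Suppose $t-s>D$, and put $A=qT(d)+\chi T(u)$. Passing to the pair $\{s,t-s\}$ lowers $K$ by $T(d)$ and $C$ by $T(u)$. The value of $\chi$ can change only if $t-s=g$, in which case $u=1$. Comparing the indicators in (1.2) gives
$$\Phi(s,t)=\Phi(s,t-s)+A-\mathbf 1_{\{t-s=g,\ a=D\ge2,\ b=1\}}.\tag{3.1}$$

*Proof of Theorem 1.1.* Let $B$ be a closed $R$-separated beta-set. We show $|B|\le\Phi(s,t)$ by induction on the number of subtractions.

First let $(s,t)=(g,g+a)$. No element $n$ is at least $t$, since $n-s$ and $n-t$ would differ by $a$. If $B\subseteq[1,g)$, then $|B|\le q+\mathbf 1_{\{b\ge2\}}$. Otherwise $a\ge2$ and $B\subseteq[y,g+y]$ for some $y<a$, so $|B|\le q+1$.

Now let $t-s>D$, and put $U=B\cap[1,s)$. If $U$ is cyclically $R$-separated, let $U'=U$. Otherwise its least element is less than $D$ and is the only element of $B$ in its residue class. Remove it to obtain a cyclically $R$-separated set $U'$.

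Whenever a residue is the $j$th term of a run of $U'$, delete the $j$ largest elements of $B$ in that class, or all of them if there are fewer. Call the remaining set $B'$. If $n\in B'$ and $n\ge t-s$, then $n+js\in B$ for the corresponding $j$, so $n+js-t\in B$. The class of this number loses at most $j-1$ elements, so $n-(t-s)\in B'$. Thus $B'$ is closed for the pair $\{s,t-s\}$, and
$$|B|\le|B'|+\mathcal E(U')\le\Phi(s,t-s)+A.$$

This suffices unless the indicator in (3.1) is $1$. In that case $g=qR+1$, $s=dg+D$, $\Phi(s,g)=qd+1$, and $A=qT(d)+1$. We may suppose $|B'|=qd+1$. Here $B'\subseteq U$, since an element $n\ge s$ would give elements $n-s$ and $n-dg$ differing by $D$. The set $B'$ avoids multiples of $g$ and has at most $q$ elements between consecutive multiples. It therefore contains some $y+dg$ with $1\le y<D$, and with it $y,y+g,\dots,y+dg$.

Separation now gives $|U|\le qd+1$. Also $U'\ne U$, because $y$ and $y+dg$ are at circular distance $D$. Hence $|U'|\le qd$ and $\mathcal E(U')\le qT(d)=A-1$, as required. Lemma 2 supplies equality. ∎

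Applying (3.1) $m$ times to $(s,ms+r)$, where $D<r<s$, recovers the recurrence in [2, Theorem 1.1]. Its terminal formula is the case $u=0$ of (1.2).

## 4. Size candidates and run comparisons

From here on we use the parameters of Theorem 1.2, and put $c=2q+1$. We apply $F$ and $\Sigma$ also to multisets, write $\sqcup$ for their union, and write $\mu$ for the mean. Note that
$$F\bigl((A+1)\sqcup\{0\}\bigr)=F(A).\tag{4.1}$$

### 4.1. Columns and saturation

We use the column description of [4, 7, 2]. *Column $j$* consists of the nonnegative integers congruent to $jt$ modulo $s$, and $\rho_j$ is its least element. Column indices are read modulo $s$. A closed set meets each column in an initial segment, whose cardinality is its *height*. A segment with top $n$ has mean $(n+(n\bmod s))/2$. The *support* of a closed set is the set of columns it meets.

Call a support $S$ *free* if $S\cap(S+d)=\varnothing$, and call a closed set with free support *admissible*. Consecutive integers lie in columns differing by $\varepsilon d$. So an admissible set has no consecutive elements, and the beta-set of a distinct-part $(s,t)$-core is admissible. We allow $0$ as an element, since (4.1) removes it without changing $F$. Therefore $M(s,t)$ is the maximum of $F$ on admissible sets.

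The *runs* of a free support are its maximal intervals of columns. They have width at most $d$. Those of width $d$ are *full*, and the others are *short*. A *gap* is the number of empty columns between cyclically consecutive runs. Any support with widths at most $d$ and gaps at least $d$ is free.

For an integer interval $I=(p,x]$ of width at most $d$, let $\Delta(I)=\Delta(p,x]$ be the closed set supported on $I$ whose column $j$ has top
$$\rho_p+(j-p)t-s.$$
We call $p$ its *left end*, and set $\Delta(p,x]=\varnothing$ if $x\le p$. The heights increase from left to right, and the $i$th lies between $\lfloor it/s\rfloor\ge i$ and $\lceil it/s\rceil$. Subintervals give subsets. If $\rho_p\ne s-1$, then
$$\Delta(I+\varepsilon d)=\Delta(I)+1,\quad\text{with $0$ adjoined when }s-1\in\Delta(I).\tag{4.2}$$
For free $S$, let $B(S)$ be the union of the sets $\Delta(X)$ over its runs $X$.

When $s<3d$, it is easier to maximize a linear function. Accordingly, put
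$$\theta=\mathbf 1_{\{s\ge3d\}},\qquad f(A)=\Sigma(A)-\theta\binom{|A|}2-(1-\theta)K|A|,\qquad \kappa(A)=\frac{f(A)}{|A|}.$$
For $\theta=1$ we have $f=F$, and $\kappa$ is the average part. In both cases $f(A\sqcup A')=f(A)+f(A')-\theta|A||A'|$. If $A=A'\sqcup E$ with $A',E$ nonempty, then
$$\frac{\kappa(A)-\kappa(A')}{|E|}=\frac{\mu(E)-\mu(A')}{|A|}-\frac\theta2=\frac{\mu(E)-\mu(A)}{|A'|}-\frac\theta2.\tag{4.3}$$

The first reduction follows [2, Lemma 7].

**Lemma 3.** *Every admissible set maximizing $f$ has the form $B(S)$.*

*Proof.* Let $\alpha_j$ be the least missing number in column $j$. Closure under subtraction of $t$ means $\alpha_j\le\alpha_{j-1}+t$ for all $j$. In particular, there are finitely many admissible sets. We must show that equality holds at every occupied column.

Suppose it fails at $j$. Take $j$ together with the longest following string of occupied columns at which equality holds, say $n<s$ columns in all. Raising all $n$ heights by one, or lowering all of them by one, preserves admissibility. The two changes in $f$ have sum $n(s-\theta n)>0$, a contradiction. ∎

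Call $S$ *optimal* if $B(S)$ maximizes $f$. Deleting a run $X$ of an optimal support cannot increase $f$, so
$$\kappa(\Delta(X))\ge\theta\,|B(S)\setminus\Delta(X)|.\tag{4.4}$$

### 4.2. The candidates

For $1\le i\le q$, put
$$V_i=(p_i,p_i+d],\qquad p_i=\begin{cases}(2i-1)d,&\varepsilon=-1,\\ s-2id,&\varepsilon=1.\end{cases}$$
For $0\le k\le q$, let $S_k=V_1\cup\dots\cup V_k$, which is free, and let $B_k=B(S_k)$.

We have $\rho_{p_i}=s-\beta_i$, where $\beta_i=2i-(1-\varepsilon)/2$. The $j$th column of $\Delta(V_i)$ therefore has top
$$jt-\beta_i=\frac sd\,je-\Bigl(\beta_i-\frac{\varepsilon j}d\Bigr),\qquad 0<\beta_i-\frac{\varepsilon j}d\le\frac sd,\tag{4.5}$$
and so has height $h_j$. Thus $\Delta(V_i)=B_1-2(i-1)$ has $K$ elements, and $\Sigma(B_1)=tJ-\beta_1K-s(Z-K)/2$. It follows that $F(B_k)=F_k$.

Suppose $u>0$. Then $u<d$, $s=cd+u\ge4u+3$, $t=ce+v$, and $ut=sv-\varepsilon c$. Let $X_{\rm res}$ be $(s-d,s-d+u]$ if $\varepsilon=1$, and $(d-u,d]$ if $\varepsilon=-1$. The $j$th column of $\Delta(X_{\rm res})$ has top
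$$jt-b_\varepsilon=\frac su\,jv-\Bigl(b_\varepsilon+\frac{\varepsilon jc}u\Bigr),\qquad 0<b_\varepsilon+\frac{\varepsilon jc}u\le c+1<\frac su,$$
and so has height $g_j$. All gaps of $S_{\rm res}=(S_q-\varepsilon d)\cup X_{\rm res}$ equal $d$, and $B(S_{\rm res})=(B_q-1)\sqcup\Delta(X_{\rm res})$. Hence $F(B(S_{\rm res}))=F_{\rm res}$. With $A_{\rm res}=(\Delta(X_{\rm res})+1)\sqcup\{0\}$, equation (4.1) gives
$$F_{\rm res}=F(B_q\sqcup A_{\rm res})=F_q+(C+1)\bigl(\kappa(A_{\rm res})-qK\bigr).\tag{4.6}$$

The following comparisons also occur in [2, Sections 4 and 5].

**Lemma 4.**

(i) *If $d\ge3$, then $F_0<F_1<\dots<F_q$.*

(ii) *If $u=1$, then $F_{\rm res}<F_q$.*

(iii) *If $u>0$ and $\varepsilon=1$, then $F(B_q\sqcup\Delta(0,u])\le\max\{F_q,F_{\rm res}\}$.*

*Proof.* For (i), we have $e>d\ge3$, so $de\ge K+3$. By (4.5) and (2.1),
$$\mu(B_1)\ge\frac sd\cdot\frac{(K+1)(de+2K)}{6K}-2>q(K+2)-2.$$
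Hence $F_k-F_{k-1}=K\bigl[\mu(B_1)-(k-1)(K+2)-(K-1)/2\bigr]>0$ for $k\le q$.

Next let $u>0$ and $\varepsilon=1$. The set $A_{\rm res}$ consists of $0$, counted with $j=0$, and the numbers $(s/u)(jv-ku)-jc/u$ with $1\le j\le u$, $k\ge0$, and $jv>ku$. The mean of $j$ is at least $u/2$, so (2.1) gives
$$\mu(A_{\rm res})\le\frac{s(2uv+u+v-1)}{6u}-\frac c2=\frac{ut}2-\frac{s(u-1)(v-1)}{6u}.\tag{4.7}$$
Moreover, $A_{\rm res}=\Delta(0,u]\sqcup\{0,t,\dots,ut\}$, and $|\Delta(0,u]|=(u+1)(v-1)/2$. For $u\ge2$, the bound $s\ge4u+3$ gives $2s(u-1)\ge3u(u+1)$. Then (4.3) and (4.7) give $\kappa(\Delta(0,u])\le\kappa(A_{\rm res})$, and (iii) follows from (4.6).

Finally let $u=1$. Then $|A_{\rm res}|=v+1$ and $\mu(A_{\rm res})\le t/2$. This follows from (4.7) if $\varepsilon=1$, and from $A_{\rm res}=\{0,s,\dots,t-c\}$ if $\varepsilon=-1$. For $\varepsilon=1$, the set $\Delta(0,1]$ has $v-1$ elements and mean $(t-c)/2$. Each of these sets therefore has $\kappa\le(t-v)/2=ce/2<qK$, since $c\le3q$ and $K>3e/2$. This proves (ii) and the rest of (iii). ∎

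### 4.3. Widening a run

The next lemma is a form of the extension principle in [2, Lemma 11]. A rearrangement inequality gives a short proof.

**Lemma 5.** *Let $I=(p,x]$ have width $N$, where $2\le N\le d$, and let $I'$ be $I$ without its first or its last column. Then $\kappa(\Delta(I))>\kappa(\Delta(I'))$.*

*Proof.* Write $A=\Delta(I)$, $A'=\Delta(I')$, and $E=A\setminus A'$. Let the columns of $A'$ have heights $n_1<\dots<n_{N-1}$ and bottoms $r_1,\dots,r_{N-1}$, and let $z=\max A'$.

If the last column was removed, then $E$ is a column segment with top $z+t$; put $r=\rho_x$. If the first was removed, and its height is $n_0$, then
$$E=\{\rho_{p+1}+ks+jt:0\le k<n_0,\ 0\le j<N\};$$
put $r=\rho_p$. In both cases $2\mu(E)=z+t+r$. Hence
$$G:=2\bigl(\mu(E)-\mu(A')\bigr)=\frac1{|A'|}\sum_{j=1}^{N-1}n_j\bigl((N-j)t+r-r_j\bigr)>0.$$
By (4.3), we must show $G>\theta|A|$, so assume $\theta=1$.

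Now $s>3d$, by coprimality. Consequently $kt\not\equiv0,\pm1,\pm2\pmod s$ for $0<|k|<d$, and in particular $t\ge s+3$. The positive numbers $s+r-r_j$ thus differ pairwise by at least $3$. They are all at least $3$, except possibly when the first column was removed and $\rho_p=0$. Leave that case aside for now. The rearrangement inequality gives
$$G\ge(t+3)\bar k-s,\qquad \bar k=\frac1{|A'|}\sum_jn_j(N-j).$$

Since $n_{j+1}-n_j\le2\lfloor t/s\rfloor\le2n_j/j$, the ratio $n_j/T(j)$ is nonincreasing. By Chebyshev's sum inequality, replacing the weights $n_j$ by $T(j)$ does not increase $\bar k$. Thus
$$\bar k\ge\binom{N+2}4\Big/\binom{N+1}3=\frac{N+2}4.$$
The same spacing gives $\rho_1+\dots+\rho_{N-1}\ge3T(N-1)$, so
$$|A|\le\sum_{i=1}^N\Bigl\lceil\frac{it}s\Bigr\rceil=\sum_{i=1}^N\frac{it+s-\rho_i}s<\frac{(t-3)T(N)}s+N+1.$$
Combining these bounds,
$$G-|A|>\frac{(t+3)(N+2)}4-s-\frac{(t-3)T(N)}s-N-1.$$
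The right side increases with $t$, because $s>3N$. At $t=s+3$ it equals $(N-2)(s-2N-4)/4\ge0$.

In the case left aside, the bound on $G$ drops by at most $2$. But then $|A|=\sum_{i=1}^N\lfloor it/s\rfloor$, so the bound on $|A|$ drops by $N\ge2$. ∎

A run can also be widened at the expense of other elements.

**Lemma 6** (Absorption). *Let $X=(p,x]$ be a run of an optimal support $S$, and let $x\le y\le p+d$. For $x<j\le y$, let $P_j$ be disjoint, possibly empty, subsets of $B(S)\setminus\Delta(X)$. Suppose the sum and the mean of each nonempty $P_j$ are at most those of column $j$ of $\Delta(p,y]$. Then replacing $\Delta(X)\sqcup\bigsqcup_jP_j$ by $\Delta(p,y]$, as multisets, does not decrease $f$. It increases $f$ if some $P_j$ has fewer elements than its column.*

*Proof.* Put $L_0=|B(S)\setminus\Delta(X)|$ and $\Delta_j=\Delta(p,j]$. Replace the sets $P_j$ by their columns from left to right. At step $j$, let the column have height $h$.

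If $|P_j|\ge h$, the sum does not fall and the cardinality does not rise, so $f$ does not fall. Otherwise the sum rises by at least $h-|P_j|$ times the mean of the column. The current multiset has at most $L_0+|\Delta_{j-1}|$ elements, so $f$ rises by at least
$$(h-|P_j|)\Bigl(\frac{f(\Delta_j)-f(\Delta_{j-1})}h-\theta L_0\Bigr).$$
By Lemma 5 and (4.4), the quotient exceeds $\kappa(\Delta_{j-1})\ge\kappa(\Delta(X))\ge\theta L_0$. ∎

## 5. Proof of the maximum-size formula

### 5.1. Separating the runs

**Proposition 5.1.** *In an optimal support, every gap is at least $d$, and each gap next to a short run equals $d$.*

*Proof.* Suppose some run is followed on the right by a gap less than $d$. Among such runs, choose $X=(p,x]$ with $z=\max\Delta(X)$ greatest. Let $(p',y]$ be the next run. The column differences between the two runs form an interval that begins at or below $d$ and omits $d$. Hence $I=(p,y]$ has width at most $d$.

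Every run meeting $I+d$ or $I-d$ lies inside $(x,p']+d$ or $(x,p']-d$. Deleting these runs and filling $I$ gives a free support. We show by Lemma 6 that it is better.

For $p'<j\le y$, let $P_j$ be column $j$ of $B(S)$. For $x<j\le p'$, let $P_j$ consist of columns $j+d$ and $j-d$ of $B(S)$, assigning no column twice. Column $j$ of $\Delta(I)$ has top $z+(j-x)t$, while each column assigned to it has top at most $(j-x)t-1$. The difference is at least $2$ and is congruent to $0$ or $\pm1$ modulo $s$, so it is at least $s-1$. The bottoms differ by at most $s-1$, so the condition on means holds.

A run inside $(x,p']-d$ ends fewer than $d$ columns before $X$ begins. By the choice of $X$, its elements are at most $z$. So the tops in $P_j$ add up to at most $z+(j-x)t$. The sum of a column segment with top $n$ is $\sum_{k\ge0}(n-ks)_+$, which is increasing and superadditive in $n\ge0$. The condition on sums follows.

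Finally, $P_y$ is a proper subset of its column. Lemma 6 now contradicts optimality, so all gaps are at least $d$.

If a gap next to a short run exceeded $d$, we could widen the run by one column into it and keep the support free. This increases $f$, by Lemma 5 and (4.4). ∎

### 5.2. The case $s<3d$

**Proposition 5.2.** *If $s<3d$, then $M(s,t)=F_1$.*

*Proof.* Here $f$ is additive. The set $B_1$ has $K$ positive elements, no two consecutive, so $f(B_1)\ge0$.

We claim that $f(A)\le f(B_1)$ for every $A=\Delta(p,p+d]$. If $\eta=\rho_{p_1}-\rho_p\ge0$, then $B_1=(A+\eta)\sqcup E$ with $E\subseteq[1,\eta)$, so $|E|\le\eta/2$. Also $K\le|A|+d\le2|A|$. Hence $f(B_1)-f(A)\ge\eta|A|-K|E|\ge0$. If $\eta<0$, then $\varepsilon=1$ and $A=(B_1+1)\sqcup\{0\}$, so $f(A)=f(B_1)$.

Let $X$ be a run of width $w$ in an optimal support, and let $X^*$ be the full interval with the same left end. We have $|\Delta(X)|\le(w/d)|\Delta(X^*)|$. By (4.4) and Lemma 5, we also have $0\le\kappa(\Delta(X))\le\kappa(\Delta(X^*))$. Thus $f(\Delta(X))\le(w/d)f(B_1)$.

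By Proposition 5.1 and $s<3d$, the widths add up to at most $d$. So $B_1$ maximizes $f$. Finally $F\le f+\binom{K+1}2$, with equality on sets of $K$ elements. ∎

### 5.3. Two moves

Assume from now on that $s\ge3d$, so that $f=F$. The first move relocates a full run; compare [2, Theorem 4.1 and Lemma 10].

**Lemma 7.** *Let $p,p'$ lie in $[0,s)$ if $\varepsilon=-1$, or in $[-d,s-d)$ if $\varepsilon=1$. Suppose $\rho_{p'}>\rho_p$ and $\xi:=\varepsilon(p'-p)>-d$. Put $A=\Delta(p,p+d]$ and $A'=\Delta(p',p'+d]$. Let $A_0$ be a multiset such that $|A_0\sqcup A'|=|B(S)|$ for some free $S$. Then $F(A_0\sqcup A')-F(A_0\sqcup A)$ is positive and at least $\lceil\xi/d\rceil\,|A|$.*

*Proof.* Put $\eta=\rho_{p'}-\rho_p$ and $m=\lfloor s/d\rfloor\ge3$. The set $A'$ consists of $A+\eta$ and $n\ge0$ further elements. We have
$$s|A|=d\rho_p+tT(d)-(\rho_{p+1}+\dots+\rho_{p+d}).$$
Within the stated range, the last sum changes by $\varepsilon$ when $p$ increases by one. Hence $d\eta=sn+\xi$, and so $\eta\ge mn+\lceil\xi/d\rceil$.

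Every run of $S$ has average height at most $|A|/d+1$. Since $|S|\le s/2$ and $|A|\ge T(d)$,
$$|B(S)|\le\frac s{2d}\cdot\frac{d+3}{d+1}\,|A|\le m|A|.$$
The last step uses $s\le md+d-1$ and $(d-1)(md-d-3)\ge0$. The gain in $F$ is therefore at least
$$\eta|A|-n\bigl(|B(S)|-1\bigr)\ge(\eta-mn)|A|+n,$$
which gives both assertions. ∎

The second move completes a run using the last columns of its left neighbor.

**Lemma 8.** *Let $X=(p,x]$ and $X'=(x+d,x']$ be distinct consecutive runs of an optimal support. If $\varepsilon=-1$, suppose that $X$ is short. If $\varepsilon=1$, suppose that $\rho_j\le s-3$ for $j\in X$, and also for $j=p$ when $X$ is full. Then the replacement of multisets*
$$\Delta(X)\sqcup\Delta(X')\ \longrightarrow\ \Delta(p,x'-2d]\sqcup\Delta(x+d,x+2d]$$
*does not decrease $F$.*

*Proof.* Apply Lemma 6 to $X'$, assigning each column $j>x'-2d$ of $X$ to column $j+2d$. The new top exceeds the old by
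$$\rho_{x+d}-\rho_p+\bigl(d-(x-p)\bigr)t\equiv2\varepsilon\pmod s.$$
This number is positive if $X$ is short, and equals $2$ if $X$ is full. For $\varepsilon=1$, the bottom rises by $2$. For $\varepsilon=-1$, the top rises by at least $s-2\ge2$ and the bottom falls by at most $2$. In either case neither the sum nor the mean decreases. ∎

### 5.4. The sweep

**Proposition 5.3.** *If $s\ge3d$, then $M(s,t)$ is the largest of $F_0,\dots,F_q$ and, when $u>0$, $F_{\rm res}$.*

*Proof.* These values are attained by Section 4.2. For the upper bound, take an optimal support $S$, which is nonempty.

We first normalize by a common shift, an idea from [2, Lemma 9]. If no left end has residue $s-1$, replace $S$ by $S+\varepsilon d$. By (4.1) and (4.2), this does not decrease $F$. Repeating the shift, we may assume that some run has left end $-\varepsilon d$. By Proposition 5.1, the $d$ columns ending at $-\varepsilon d$ are empty. Each support constructed below has all gaps at least $d$, and so is free.

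**Case $\varepsilon=-1$.** Here $S\subseteq(d,s]$. List its runs from left to right as $Y_1,\dots,Y_r$, so that $Y_1$ has left end $d$. If every $Y_i=V_i$, then $S=S_r$ with $r\le q$, and we are done. Otherwise take the first $i$ with $Y_i\ne((2i-1)d,2id]$, and write $p_i=(2i-1)d$.

The residues larger than $\rho_{p_i}$ belong to the columns $d,2d,\dots,(2i-2)d$. So $\rho_p<\rho_{p_i}$ whenever $p_i<p<s$. If $Y_i$ were full, Lemma 7 would increase $F$ by moving its left end to $p_i$. Hence $Y_i$ is short, and $Y_i=(p_i,x]$ by Proposition 5.1.

Suppose $i<r$, so that $Y_{i+1}=(x+d,x']$. Lemma 8 replaces these two runs by $\Delta(p_i,x'-2d]$ and $A=\Delta(x+d,x+2d]$. Move $A$ to $\Delta(p_i,p_i+d]$. Here $\xi>d$, so Lemma 7 gives a gain of at least $2|A|$.

Then replace $\Delta(p_i,x'-2d]$ by $\Delta(p_i+2d,x']$. By (4.2), this lowers each element by $2$. The new set is a proper subset of $A$, so the loss is less than $2|A|$. We have obtained a better free support, a contradiction.

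Thus $i=r$. The gap after $Y_r$ equals $d$, so $Y_r=((2r-1)d,s]$. Since this run is short, $r=q+1$ and its width is $u>0$. Therefore $B(S)=B_q\sqcup A_{\rm res}$, and its value is $F_{\rm res}$ by (4.6).

**Case $\varepsilon=1$.** Here $S\subseteq(-d,s-2d]$. List its runs from right to left as $Y_1,\dots,Y_r$, so that $Y_r$ has left end $-d$. Write $p_i=s-2id$. Suppose that $Y_i\ne(p_i-d,p_i]$ for some $i<r$, and take the first such $i$. Then $Y_i$ ends at or before $p_i$.

The residues larger than $\rho_{p_i-d}$ belong to the columns $s-d,s-2d,\dots,p_i$. So $\rho_p<\rho_{p_i-d}$ whenever $-d<p<p_i$ and $p\ne p_i-d$. If $Y_i$ were full, Lemma 7 would increase $F$ by moving it to $(p_i-d,p_i]$. Hence it is short. By Proposition 5.1, we can write $Y_i=(x+d,p_i]$ and $Y_{i+1}=(p,x]$.

Since $\rho_j\le s-3$ for $-d<j<s-2d$, Lemma 8 applies unless $Y_{i+1}=Y_r$ is full. When it applies, it replaces the two runs by $\Delta(p,p_i-2d]$ and $\Delta(x+d,x+2d]$. Lemma 7 then moves the latter to $\Delta(p_i-d,p_i]$ with a strict gain, again a contradiction.

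Three possibilities remain.

1. We have $Y_i=(p_i-d,p_i]$ for all $i<r$, and $Y_r$ is full. Then $S-d=S_r$ with $r\le q$, and the value is $F_r$ by (4.1) and (4.2).
2. We have $Y_i=(p_i-d,p_i]$ for all $i<r$, and $Y_r$ is short. Then $Y_r=(-d,p_r]$, which forces $r=q+1$, $u>0$, and $S=S_{\rm res}$.
3. We have $Y_i=(p_i-d,p_i]$ for all $i<r-1$, the run $Y_{r-1}=(d,p_{r-1}]$ is short, and $Y_r$ is full. Then $r=q+1$, $u>0$, and $S-d=S_q\cup(0,u]$. By (4.1), (4.2), and Lemma 4(iii), the value is at most $\max\{F_q,F_{\rm res}\}$. ∎

*Proof of Theorem 1.2.* If $s<3d$, then $q=1$ and $u=0$. So Propositions 5.2 and 5.3 show that, in all cases, $M(s,t)$ is the largest of $F_0,\dots,F_q$ and, when $u>0$, $F_{\rm res}$.

For $d\ge3$, Lemma 4(i) gives the stated formula. For $d\le2$ we have $u\le1$, so Lemma 4(ii) eliminates $F_{\rm res}$. The concave quadratic $F_k$ has its vertex at $W/(2\mathcal D)$, which is positive because $F_1\ge0$. Its maximum over $k\in\{0,\dots,q\}$ is therefore attained at $k_*$. ∎

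## References

[1] J. Anderson, *Partitions which are simultaneously $t_1$- and $t_2$-core*, Discrete Math. **248** (2002), 237–243.

[2] M. C. Aydemir, *Maximum length and size of simultaneous core partitions with distinct parts*, arXiv:2610.35322 (2026).

[3] H. E. Burson, S. Sisneros-Thiry, and A. Straub, *Refined counting of core partitions into $d$-distinct parts*, Electron. J. Combin. **28** (2021), P1.37.

[4] H. Constantin, B. Houston-Edwards, and N. Kaplan, *Numerical sets, core partitions, and integer points in polytopes*, in Combinatorial and Additive Number Theory II, Springer Proc. Math. Stat. **220** (2017), 99–127.

[5] N. Kravitz, *On the number of simultaneous core partitions with $d$-distinct parts*, Discrete Math. **342** (2019), 111592.

[6] J. B. Olsson and D. Stanton, *Block inclusions and cores of partitions*, Aequationes Math. **74** (2007), 90–110.

[7] K. Paramonov, *Cores with distinct parts and bigraded Fibonacci numbers*, Discrete Math. **341** (2018), 875–888.

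[8] E. Pesikoff, B. Przybocki, and J. Xia, *The maximum hook length of $d$-distinct simultaneous core partitions*, Electron. J. Combin. **30** (2023), P3.30.

[9] H. Xiong, *On the largest sizes of certain simultaneous core partitions with distinct parts*, European J. Combin. **71** (2018), 33–42.

[10] S. H. F. Yan, G. Qin, Z. Jin, and R. D. P. Zhou, *On $(2k+1,2k+3)$-core partitions with distinct parts*, Discrete Math. **340** (2017), 1191–1202.
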